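\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\rJ}{\mathrm J}
\newcommand{\rN}{\mathrm N}
\newcommand{\ra}{\mathrm a}
\newcommand{\rd}{\mathrm d}
\newcommand{\sA}{\mathscr A}
\newcommand{\sO}{\mathscr O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Liu's theorem on the monodromy map]{A short proof of Liu's theorem on the monodromy map for tropical Dolbeault cohomology}
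\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22}

\begin{abstract}
We deduce Liu's theorem on the monodromy map for tropical Dolbeault cohomology from Stokes' formula and a compactness argument on the Picard variety. The proof gives injectivity over every non-Archimedean field, and the isomorphism in degree one without assuming semistable reduction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{ss:1}

Let $X$ be a proper scheme over a non-Archimedean field $K$, with Berkovich analytification $X^\an$. The real $(p,q)$-forms of Chambert-Loir and Ducros \cite{CLD12} on $X^\an$ carry a differential $\rd''$, whose cohomology groups are the \emph{tropical Dolbeault cohomology} groups $H^{p,q}_\trop(X)$. In search of a Hodge symmetry for these groups, Liu \cite{Liu19} introduced the \emph{monodromy map}
\[
\rN_X\colon H^{p,q}_\trop(X)\to H^{p-1,q+1}_\trop(X).
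\]
He conjectured that $\rN_X^{p-q}$ identifies $H^{p,q}_\trop(X)$ with $H^{q,p}_\trop(X)$ for $p\geq q$, provided that $X$ is smooth and that $K$ is algebraically closed with residue field algebraic over a finite field.

The main theorem of \cite{Liu19} concerns $q=0$. It is proved by passing to semistable alterations, comparing $\rN_X$ with the monodromy operator of the $\ell$-adic weight spectral sequence, and applying known cases of the weight-monodromy conjecture. Liu asked for an analytic proof. We give one here. It needs none of those three steps, and it yields the following stronger statement.

Throughout, non-Archimedean fields are complete and nontrivially valued of rank one. We write $K^\ra$ for an algebraic closure of $K$ and $\widehat{K^\ra}$ for its completion. A \emph{local field} is a finite extension of a field of $p$-adic numbers, or a field $k(\!(t)\!)$ with $k$ finite.

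\begin{theorem}\label{th:main}
Let $X$ be a proper scheme over a non-Archimedean field $K$.
\begin{enumerate}
\item (Theorem \ref{th:injective}) For every $p\geq 0$, the map
\[
\rN_X^p\colon H^{p,0}_\trop(X)\to H^{0,p}_\trop(X)
\]
is injective, and $H^{p,0}_\trop(X)$ is finite dimensional.

\item (Theorem \ref{th:isomorphic}) If $K=\widehat{K_0^\ra}$ for a local field $K_0$, and $X=X_0\otimes_{K_0}K$ with $X_0$ proper and smooth over $K_0$, then
\[
\rN_X\colon H^{1,0}_\trop(X)\to H^{0,1}_\trop(X)
\]
is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item Liu's theorem \cite[Theorem 1.1]{Liu19} is Theorem \ref{th:main} under additional hypotheses. In (1), he assumes that $X$ comes from a proper smooth scheme over $K_0\simeq k(\!(t)\!)$, where $k$ is finite or of characteristic zero and $K_0\subset K\subset\widehat{K_0^\ra}$. In (2), he assumes that $X_0$ has a proper strictly semistable model. We know of no earlier proof of his theorem other than his own.

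\item For $X$ smooth of dimension $n$ over an algebraically closed field, the cases $p=0,1,n$ of (1) are due to Jell \cite[Proposition 3.4.11]{Jel}. Jell also proved Liu's conjecture for curves \cite{Jel19}, after treating Mumford curves with Wanner \cite{JW18}.
\end{enumerate}
\end{remark}

Our proof of (1) is modeled on a classical argument. On a compact K\"ahler manifold $(M,\theta)$ of dimension $n$, the conjugate of a nonzero holomorphic $p$-form $\omega$ is not $\bar\partial$-exact, because $\int_M\omega\wedge\bar\omega\wedge\theta^{n-p}\neq0$. For $p=n$ the form $\theta$ plays no role, and the non-Archimedean version of this idea is Jell's; see \cite{Jel} and \cite[Lemma 4.1]{Jel19}. For $p<n$ the obstacle is that no K\"ahler form is available on $X^\an$. We observe that a substitute for $\theta^{n-p}$ may depend on $\omega$ and may live on a modification of $X$. A product of bump forms pulled back from $\bP^1$ then suffices.

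For (2), it is enough to write each integral \v{C}ech $1$-cocycle $(c_{ij})$ as the coboundary of a constant multiple of $(\log|f_i|)$, with $f_i$ invertible analytic functions. This reformulation comes from the exponential sequence of Mikhalkin and Zharkov \cite{MZ08}, which Jell used for curves \cite[\S3.3]{Jel19}. We obtain the $f_i$ from the line bundle with constant transition functions $a^{c_{ij}}$. Such bundles are familiar from the uniformization of Picard varieties; see for example \cite{HL00}. We show that a power of this bundle is close to the origin of the Picard variety, and therefore also admits transition functions of absolute value one. That multiples of a point approach the origin is a known fact, going back at least to Coleman \cite{Col89}; it was applied to line bundles by Deninger and Werner \cite{DW05} and by Heuer \cite{Heu}. We include its short proof. It takes over the role played in \cite{Liu19} by the finiteness of $\Pic^0$ for the components of a special fiber.

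\subsection*{Convention}

Open subsets, coverings and sheaf cohomology of an analytic space refer to its Berkovich topology. Recall that $X^\an$ is compact Hausdorff when $X$ is proper \cite[\S3.4]{Ber90}. References to \cite{CLD12} and \cite{Liu19} follow the numbering of their first arXiv versions.

\section{Real forms and monodromy maps}
\label{ss:2}

In this section, we recall the definition of the monodromy map and state the foundational facts about real forms that will be used.

The superforms on an open subset $\Omega\subset\bR^r$ form the exterior algebra over $C^\infty(\Omega)$ on generators $\rd'x_i$ of bidegree $(1,0)$ and $\rd''x_i$ of bidegree $(0,1)$, for $1\leq i\leq r$. The differentials $\rd'$ and $\rd''$ are the graded derivations that kill these generators and send a function $u$ to $\sum_i(\partial_iu)\,\rd'x_i$ and $\sum_i(\partial_iu)\,\rd''x_i$, respectively. Let $\rJ$ be the $C^\infty(\Omega)$-algebra automorphism exchanging $\rd'x_i$ and $\rd''x_i$. Let $\rN$ be the $C^\infty(\Omega)$-linear map determined by
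\[
\rN(\rd'x_i)=\rd''x_i,\qquad \rN(\rd''x_i)=0,\qquad
\rN(\alpha\wedge\beta)=\rN\alpha\wedge\beta+\alpha\wedge\rN\beta.
\]
Expanding $\rN$ on a monomial gives the coordinate formula for the monodromy map in \cite[\S2]{Liu19}. One checks on generators that $\rN$ commutes with $\rd''$ and with affine pullbacks. In the expansion of $\rN^p(\rd'x_{i_1}\wedge\cdots\wedge\rd'x_{i_p})$, a term survives only if each factor is hit exactly once, and this happens in $p!$ ways. Hence
\begin{equation}\label{eq:flip}
\rN^p=p!\cdot\rJ\qquad\text{in bidegree }(p,0).
\end{equation}

A tuple $f=(f_1,\dots,f_r)$ of invertible functions on an analytic space $V$ defines a map
\[
f_\trop=(-\log|f_1|,\dots,-\log|f_r|)\colon V\to\bR^r.
\]
A superform $\alpha$ defined near $f_\trop(V)$ gives a form $f^*\alpha$ on $V$, and every section of the sheaf $\sA^{p,q}$ of \cite{CLD12} is locally of this shape. The operations $\wedge,\rd',\rd'',\rJ,\rN$ act through $\alpha$. Pullback, along a morphism or an extension of the ground field, acts through $f$, and so commutes with all of them.

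For a proper scheme $X$ over $K$, the space $H^{p,q}_\trop(X)$ is the $q$-th cohomology of the complex $(\sA^{p,\bullet}(X^\an),\rd'')$, and $\rN_X$ is the map induced by $\rN$. In particular, $H^{p,0}_\trop(X)$ is the space of $\rd''$-closed $(p,0)$-forms.

We use the following facts. In (B), (C) and (D), the field $K$ is algebraically closed, and $X$ is proper and integral of dimension $n$.

\begin{itemize}
\item[(A)] \emph{Affinoid charts} \cite[Lemme 3.2.2]{CLD12}. If $V$ is affinoid, so that $f_\trop(V)$ is a finite union of polytopes, then $f^*\alpha=0$ if and only if $\alpha$ restricts to zero on each of these polytopes. This condition depends only on $\alpha$ and the set $f_\trop(V)$.

\item[(B)] \emph{Algebraic charts} \cite[\S\S4, 5, 7]{Gub16}. An \emph{algebraic chart} is a closed immersion $f\colon U\to\bG_m^r$ of a nonempty Zariski open subset $U\subset X$, given by representatives of a basis of $\sO(U)^\times/K^\times$. The set $f_\trop(U^\an)$ is then the support of a finite polyhedral complex of pure dimension $n$ with rational slopes, whose $n$-cells $\sigma$ carry multiplicities $m_\sigma>0$. Given a form $\omega$, one can cover $X^\an$ by sets $f_\trop^{-1}(\Omega)$, with $f$ an algebraic chart and $\Omega\subset\bR^r$ open, on which $\omega=f^*\alpha$ for a superform $\alpha$ on $\Omega$. A form $f^*\alpha$ on such a set is zero if and only if $\alpha$ restricts to zero on $\sigma\cap\Omega$ for every $n$-cell $\sigma$.

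\item[(C)] \emph{Integration} \cite[5.13--5.17]{Gub16}. If $\omega$ is a $(p,q)$-form on $X^\an$ with $\max(p,q)=n$, then there is an algebraic chart $f\colon U\to\bG_m^r$ such that $\omega$ is supported in $U^\an$ and equals $f^*\alpha$ there, with $\alpha$ compactly supported. When $p=q=n$, write
\[
\alpha|_\sigma=b_\sigma\,\rd'y_1\wedge\cdots\wedge\rd'y_n\wedge\rd''y_1\wedge\cdots\wedge\rd''y_n
\]
in integral affine coordinates $y$ on each $n$-cell $\sigma$. Then, for any such chart,
\[
\int_{X^\an}\omega=(-1)^{n(n-1)/2}\sum_\sigma m_\sigma\int_\sigma b_\sigma\,\rd y_1\cdots\rd y_n.
\]
Stokes' formula says that $\int_{X^\an}\rd''\eta=0$ for every $(n,n-1)$-form $\eta$.

\item[(D)] \emph{Poincar\'e lemma} \cite[Corollary 4.6 and Theorem 4.9]{Jel16}. The complex $(\sA^{0,\bullet},\rd'')$ is a fine resolution of the constant sheaf $\bR$, so $H^{0,q}_\trop(X)\simeq H^q(X^\an,\bR)$. This topological cohomology group is finite dimensional.
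\end{itemize}

The finiteness in (D) is needed only for the last assertion of Theorem \ref{th:main} (1).

\section{Injectivity of monodromy maps}
\label{ss:3}

In this section, we prove the first part of Theorem \ref{th:main}.

\begin{theorem}\label{th:injective}
Let $X$ be a proper scheme over a non-Archimedean field $K$, and let $p\geq0$. Then $\rN_X^p\colon H^{p,0}_\trop(X)\to H^{0,p}_\trop(X)$ is injective, and $H^{p,0}_\trop(X)$ is finite dimensional.
\end{theorem}

The proof rests on two lemmas. In both, $K$ is algebraically closed, and $X$ is proper and integral of dimension $n$.

\begin{lemma}\label{le:square}
If $\gamma$ is a nonzero $(n,0)$-form on $X^\an$, then $\int_{X^\an}\gamma\wedge\rJ\gamma\neq0$.
\end{lemma}

\begin{proof}
Write $\gamma=f^*\alpha$ as in (C), and $\alpha|_\sigma=a_\sigma\,\rd'y_1\wedge\cdots\wedge\rd'y_n$ on each $n$-cell. Up to sign, the integral is $\sum_\sigma m_\sigma\int_\sigma a_\sigma^2\,\rd y_1\cdots\rd y_n$. This sum is positive, since the continuous functions $a_\sigma$ are not all zero.
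\end{proof}

The form $\beta\wedge\rJ\beta$ in the next lemma is our substitute for a power of a K\"ahler form.

\begin{lemma}\label{le:complete}
Let $\omega$ be a nonzero $(p,0)$-form on $X^\an$. There exist a proper birational morphism $\pi\colon Y\to X$, with $Y$ integral, and an $(n-p,0)$-form $\beta$ on $Y^\an$ such that
\[
\pi^*\omega\wedge\beta\neq0\qquad\text{and}\qquad\rd''(\beta\wedge\rJ\beta)=0.
\]
\end{lemma}

\begin{proof}
By (B), we can find an algebraic chart $f\colon U\to\bG_m^r$, an expression $\omega=f^*\alpha$ on a set $f_\trop^{-1}(\Omega)$, and an $n$-cell $\sigma$ such that $\alpha|_\sigma$ is nonzero at some point $v\in\sigma\cap\Omega$. In particular $p\leq n$; put $k=n-p$. The differentials of $x_1,\dots,x_r$ span the $n$-dimensional cotangent space $W$ of $\sigma$, and the pairing $\bigwedge^pW\times\bigwedge^kW\to\bigwedge^nW$ is perfect. After renumbering the coordinates, we therefore have
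\begin{equation}\label{eq:nonzero}
(\alpha\wedge\rd'x_1\wedge\cdots\wedge\rd'x_k)|_\sigma\neq0\quad\text{at }v.
\end{equation}

Let $Y\subset X\times(\bP^1)^k$ be the reduced closure of the graph of $(f_1,\dots,f_k)$ over $U$. The projection $\pi\colon Y\to X$ is proper and is an isomorphism over $U$, so $f$ is also an algebraic chart of $Y$. The other projections $g_1,\dots,g_k\colon Y\to\bP^1$ extend $f_1,\dots,f_k$.

Choose a compactly supported smooth function $\rho$ on $\bR$ with $\rho(v_i)=1$ for every coordinate $v_i$ of $v$, and let $t$ be the coordinate of $\bG_m$. The form $t^*(\rho(x)\,\rd'x)$ vanishes where $|t|$ is very small or very large. It thus extends by zero to a $(1,0)$-form $\lambda$ on $(\bP^1)^\an$. We have $\rd''(\lambda\wedge\rJ\lambda)=0$, as this is a $(1,2)$-form on a curve. Put
\[
\beta=g_1^*\lambda\wedge\cdots\wedge g_k^*\lambda,
\]
with $\beta=1$ if $k=0$. Then $\beta\wedge\rJ\beta=\pm\bigwedge_{i=1}^kg_i^*(\lambda\wedge\rJ\lambda)$ is $\rd''$-closed. On $f_\trop^{-1}(\Omega)$, we have
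\[
\pi^*\omega\wedge\beta=f^*\bigl(\rho(x_1)\cdots\rho(x_k)\,\alpha\wedge\rd'x_1\wedge\cdots\wedge\rd'x_k\bigr),
\]
which is nonzero by \eqref{eq:nonzero} and (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:injective}]
Assume first that $K$ is algebraically closed and $X$ is integral. As $\rN_X^0$ is the identity, we may take $p\geq1$ when proving injectivity. Suppose that $\omega$ is a nonzero element of the kernel. Then $\rd''\omega=0$, and \eqref{eq:flip} gives $\rJ\omega=\rd''\eta$ for a $(0,p-1)$-form $\eta$. Take $\pi$ and $\beta$ as in Lemma \ref{le:complete}, and put $\gamma=\pi^*\omega\wedge\beta\neq0$. Since $\omega$ and $\beta\wedge\rJ\beta$ are $\rd''$-closed,
\[
\gamma\wedge\rJ\gamma
=\pm\,\pi^*(\omega\wedge\rd''\eta)\wedge\beta\wedge\rJ\beta
=\pm\,\rd''\bigl(\pi^*(\omega\wedge\eta)\wedge\beta\wedge\rJ\beta\bigr).
\]
Stokes' formula gives $\int_{Y^\an}\gamma\wedge\rJ\gamma=0$, which contradicts Lemma \ref{le:square} for $Y$. So $\rN_X^p$ is injective.

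In general, let $X_1,\dots,X_l$ be the reduced irreducible components of $X\otimes_K\widehat{K^\ra}$. A form $\omega$ on $X^\an$ that pulls back to zero on every $X_j^\an$ is zero. Indeed, each point has an affinoid neighborhood $V$ on which $\omega=f^*\alpha$. The preimages $V_j\subset X_j^\an$ of $V$ are affinoid and their images cover $V$. Hence $f_\trop(V)=\bigcup_jf_\trop(V_j)$, and (A) gives $\omega|_V=0$. By the first case, the composite
\[
H^{p,0}_\trop(X)\to\bigoplus_jH^{p,0}_\trop(X_j)\xrightarrow{\rN^p}\bigoplus_jH^{0,p}_\trop(X_j)
\]
is therefore injective. It factors through $\rN_X^p$, and its target is finite dimensional by (D). Both assertions follow.
\end{proof}

\section{Picard varieties and monodromy maps in degree one}
\label{ss:4}

In this section, we prove the second part of Theorem \ref{th:main}. Fix a local field $K_0$ and put $K=\widehat{K_0^\ra}$.

\begin{theorem}\label{th:isomorphic}
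Let $X$ be the base change to $K$ of a proper smooth scheme over $K_0^\ra$. Then $\rN_X\colon H^{1,0}_\trop(X)\to H^{0,1}_\trop(X)$ is an isomorphism.
\end{theorem}

The connected components of $X$ are defined over $K_0^\ra$, so we may assume that $X$ is connected, hence integral. We use two classical facts about line bundles.

\begin{itemize}
\item[(E)] \emph{GAGA} \cite[\S3.4]{Ber90}. Analytification is an isomorphism $\Pic(X)\simeq H^1(X^\an,\sO^\times)$.

\item[(F)] \emph{The Picard variety} (\cite[8.1/4, 8.2/3, 8.4/3]{BLR90} and \cite[Expos\'e XIII, Th\'eor\`eme 5.1]{SGA6}). There exist an abelian variety $A$ over $K_0^\ra$ and a line bundle $P$ on $X\times A_K$ such that $s\mapsto P_s\coloneqq P|_{X\times\{s\}}$ is an injective homomorphism $A(K)\to\Pic(X)$ with finitely generated cokernel.
\end{itemize}
In (F), $A$ is the reduced identity component of the Picard scheme, $P$ is a Poincar\'e bundle, and the cokernel is the N\'eron--Severi group. We give $A(K)$ the topology defined by the absolute value of $K$, which is also the one induced from $A_K^\an$.

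\begin{definition}
A line bundle $L$ on $X$ is \emph{unitary} if $L^\an$ can be trivialized on an open covering of $X^\an$ so that all transition functions have absolute value $1$ at every point.
\end{definition}

\begin{lemma}\label{le:open}
The set $G=\{s\in A(K)\mid P_s\text{ is unitary}\}$ is an open subgroup of $A(K)$.
\end{lemma}

\begin{proof}
Unitary bundles form a subgroup of $\Pic(X)$, so it suffices to show that $G$ contains a neighborhood of $0$. Put $Z=(X\times A_K)^\an$, a compact Hausdorff space, and let $Z_s\simeq X^\an$ be its fiber over $s\in A(K)$.

Fix a generator $e$ of the trivial bundle $P_0$. Near each point of $Z_0$, it lifts to a generator of $P^\an$. Hence there are finitely many open subsets $V_i\subset Z$ covering $Z_0$, and generators $e_i$ of $P^\an$ on neighborhoods of the closures $\overline{V_i}$, such that each $e_i$ restricts to $e$ along $Z_0$. The set
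\[
B=\Bigl(Z\setminus\bigcup_iV_i\Bigr)\cup\bigcup_{i,j}\bigl\{z\in\overline{V_i}\cap\overline{V_j}\ :\ |(e_i/e_j-1)(z)|\geq1\bigr\}
\]
is compact and disjoint from $Z_0$. Its image in $A_K^\an$ is therefore closed and does not contain $0$. Let $s\in A(K)$ lie outside this image. Then the $V_i$ cover $Z_s$, and on $V_i\cap V_j\cap Z_s$ we have $|e_i/e_j-1|<1$, whence $|e_i/e_j|=1$. Thus $s\in G$.
\end{proof}

\begin{lemma}\label{le:torsion}
For every open subgroup $G$ of $A(K)$, the group $A(K)/G$ is torsion.
\end{lemma}

\begin{proof}
We first check that $A(K_0^\ra)$ is dense in $A(K)$. Zariski locally, $A$ admits an \'etale morphism to an affine space over $K_0^\ra$, say of dimension $d$. By the inverse function theorem, this morphism is a local homeomorphism on $K$-points. The subset $(K_0^\ra)^d$ is dense in $K^d$, and every point above it is defined over $K_0^\ra$ because the fibers are finite. This proves the density.

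Consequently, every coset of $G$ contains a point $s\in A(K_0^\ra)$. Choose a finite extension $K_1/K_0$ over which the abelian variety $A$ and the point $s$ are defined. As $K_1$ is locally compact and $A$ is projective, the group $A(K_1)$ is compact. Its open subgroup $G\cap A(K_1)$ has finite index, and so contains a positive multiple of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:isomorphic}]
By Theorem \ref{th:injective}, only surjectivity remains. Identify $H^{0,1}_\trop(X)$ with $H^1(X^\an,\bR)$ by (D). Since $X^\an$ is compact Hausdorff, this group is the direct limit of the first real cohomology groups of the nerves of its finite open coverings. Each nerve is a finite complex, so $H^1(X^\an,\bR)$ is spanned by classes of \v{C}ech cocycles $c=(c_{ij})$ with $c_{ij}\in\bZ$. Fix such a cocycle, on an open covering $\{V_i\}$.

For $a\in K^\times$, the cocycle $(a^{c_{ij}})$ defines a line bundle $L_a$ on $X$ by (E), and $a\mapsto L_a$ is a homomorphism $K^\times\to\Pic(X)$. The group $K^\times$ is divisible, so its image in the finitely generated group $\Pic(X)/A(K)$ is zero. Thus every $L_a$ has the form $P_s$ with $s\in A(K)$.

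Fix $a$ with $|a|\neq1$. By Lemmas \ref{le:open} and \ref{le:torsion}, the bundle $L_a^{\otimes m}$ is unitary for some $m\geq1$. After refining the covering, we can therefore write
\[
a^{mc_{ij}}=g_{ij}\,f_j/f_i\quad\text{on }V_i\cap V_j,\qquad\text{with }f_i\in\sO^\times(V_i)\text{ and }|g_{ij}|=1.
\]
Taking absolute values, we see that the smooth functions
\[
u_i=\frac{\log|f_i|}{m\log|a|}
\]
satisfy $u_j-u_i=c_{ij}$. As the $c_{ij}$ are constants, the forms $\rd'u_i$ glue to a $(1,0)$-form $\omega$ on $X^\an$. On $V_i$, it is a constant multiple of $f_i^*(\rd'x)$. Hence $\rd''\omega=0$ and $\rN\omega|_{V_i}=\rd''u_i$. Since $c$ is the coboundary of the cochain $(u_i)$, the form glued from the $\rd''u_i$ represents the class of $c$, up to the sign convention in (D). So this class lies in the image of $\rN_X$.
\end{proof}

\begin{remark}
The hypothesis that $K_0$ is local enters only through the compactness of $A(K_1)$ in Lemma \ref{le:torsion}. It cannot simply be dropped: Liu gives a curve over the completed algebraic closure of $\bC(\!(t)\!)$ with $H^{1,0}_\trop=0$ and $H^{0,1}_\trop\neq0$ \cite[Remark 5.3]{Liu19}.
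\end{remark}

\end{document}
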